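\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\m{{\mathfrak m}}
\def\cs{\mathbin{\#}}
\def\co{\colon\thinspace}
\def\ba{{\boldsymbol\alpha}}
\def\bb{{\boldsymbol\beta}}
\def\bg{{\boldsymbol\gamma}}
\newcommand{\Ut}[1]{\Upsilon^{\sf Tor}_{#1}}
\newcommand{\CF}{\mathit{CF}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

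\begin{document}
\title{The level of a knot Floer complex and local maxima of concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The torsion orders of Juh\'asz-Miller-Zemke and the Upsilon torsion function of Allen-Livingston bound the number of local maxima in a knot concordance. We determine exactly which summands of knot Floer complexes can be lost along a concordance with $M$ local maxima. They are the summands $Y$ of level at most $M$, meaning that the derived multiplication map $(u,v)^M\otimes Y\to Y$ vanishes.

The resulting bound implies that of Allen-Livingston and needs no hypothesis on the two knots. It is new for slice disks as well. For each $k\ge2$ we give a ribbon knot for which the torsion order, the chain torsion order and the Upsilon torsion function all bound the fusion number below by $k$, while the level gives the true value, $2k-1$.
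\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be the field with two elements, let $R=\F[u,v]$, and let $C(K)=\mathcal{CFK}^-(K)$ be the knot Floer complex over $R$ of a knot $K\subset S^3$. Zemke~\cite{Zribbon} proved that if a concordance from $K$ to $J$ has no local maxima, then $C(K)$ is a summand of $C(J)$. When there are local maxima, part of $C(K)$ can be lost, and several torsion invariants measure the loss. Following work of Alishahi-Eftekhary~\cite{AE} and Sarkar~\cite{Sarkar}, Juh\'asz-Miller-Zemke~\cite{JMZ} obtained bounds from the torsion order $\Ord_v(K)$ and from a larger invariant, the chain torsion order $\Ord^{\rm Chain}_{u,v}(K)$. Allen-Livingston~\cite{AL} defined a function $\Ut{K}(t)$ on $[0,2]$ that interpolates between $\Ord_v(K)$ and the unoriented torsion order of Gong-Marengon~\cite{GM}. Their main result~\cite[Theorem 3]{AL} is that a concordance from $K$ to $J$ with $M$ local maxima satisfies
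\begin{equation}\label{eq:AL}
M\ge \Ut{K}(t)/t\qquad\text{whenever}\qquad \Ut{K}(t)>\Ut{J}(t).
\end{equation}
For applications of torsion and of summands to cable knots, see~\cite{HKP,HP}.

The bounds of \cite{JMZ} and \cite{AL} come from~\cite[Proposition 7.2]{JMZ}, which supplies one chain homotopy for each monomial of degree $M$. We will show that these homotopies can be chosen compatibly with the relations among the monomials, and that this is the only condition a lost summand must satisfy.

Let $\m=(u,v)\subset R$. The minimal free resolution of $\m^M$ is a staircase complex $\St_M$, and the inclusion of $\m^M$ in $R$ gives a chain map $\mu_M\co\St_M\to R$. The {\it level} of a complex $X$, denoted $\lev(X)$, is the least $M$ for which
\[
\mu_M\otimes\id\co \St_M\otimes X\to X
\]
is null-homotopic. Knot Floer complexes split uniquely into indecomposable bigraded summands. We say that an indecomposable complex is {\it lost} from $K$ to $J$ if it occurs more often in $C(K)$ than in $C(J)$. Let $\lev(K,J)$ be the largest level of a lost summand, or $0$ if there is none.

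\begin{theorem}\label{thm:main}
If there is a concordance from $K$ to $J$ with $M$ local maxima, then $C(K)$ is a summand of $C(J)\oplus X$ for some complex $X$ of level at most $M$. Thus $M\ge\lev(K,J)$.
\end{theorem}

For $M=0$ this is Zemke's theorem. For ribbon knots of fusion number one it amounts to the splitting into unit boxes found by Hom-Kang-Park~\cite[Proposition 3.6]{HKP}.

For rational $t$, the number $\Ut{K}(t)$ is the largest element of a finite multiset $\mathcal B_t(K)$ of torsion orders, recalled in Section~\ref{sec:bordism}. The next result therefore contains~\eqref{eq:AL}.

\begin{corollary}\label{cor:bars}
For rational $t\in(0,2]$, every number greater than $t\lev(K,J)$ occurs in $\mathcal B_t(J)$ at least as often as in $\mathcal B_t(K)$. In particular, if $\Ut{K}(t)>\Ut{J}(t)$, then $\lev(K,J)\ge\Ut{K}(t)/t$.
\end{corollary}

Our second result is the converse of Theorem~\ref{thm:main}.

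\begin{theorem}\label{thm:optimal}
Let $M\ge1$.
\begin{enumerate}
\item There is a ribbon knot $E_M$ of fusion number $M$ for which $C(E_M)$ has the free resolution of $R/\m^M$ as a summand.
\item Let $Y$ be an indecomposable summand of the complex of some knot. Then $Y$ is lost along some concordance with $M$ local maxima if and only if $\lev(Y)\le M$.
\end{enumerate}
\end{theorem}

Let $U$ be the unknot. A slice disk for $K$ with $M+1$ local minima gives a concordance from $K$ to $U$ with $M$ local maxima. If $K$ has bridge index $b$, then $K\cs-K$ bounds a ribbon disk with $b$ local minima. Theorem~\ref{thm:main} thus has the following consequence.

\begin{corollary}\label{cor:disk}
Every slice disk for $K$ has more than $\lev(K,U)$ local minima. The bridge index of any knot $K$ is greater than $\lev(K\cs-K,U)$.
\end{corollary}

For slice knots, $\lev(K,U)$ is at least as large as each of the earlier invariants, and it can be almost twice as large as all of them.

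\begin{theorem}\label{thm:gap}
For each $k\ge2$ there is a knot $K_k$ of bridge index $2k$ such that $D_k=K_k\cs-K_k$ satisfies
\[
\Ord_v(D_k)=\Ord^{\rm Chain}_{u,v}(D_k)=\max_{t>0}\Ut{D_k}(t)/t=k\qquad\text{and}\qquad \lev(D_k,U)=2k-1 .
\]
The fusion number of $D_k$ is $2k-1$. For every knot $J$, the least number of local maxima in a concordance from $D_k\cs J$ to $J$ is $2k-1$.
\end{theorem}

\begin{example}
By~\cite[Theorem 1]{AL}, the knots $D_k\cs K_k$ and $K_k$ have the same Upsilon torsion function, so~\eqref{eq:AL} says nothing about concordances between them. Theorem~\ref{thm:gap} shows that a concordance from the first to the second needs $2k-1$ local maxima.
\end{example}

\begin{example}
Theorem~\ref{thm:optimal} is a statement about summands. It does not say that $\lev(K,J)$ is the least number of local maxima for each pair of knots. If $K$ is the sum of $n$ square knots, then $\lev(K,U)=1$, while the homology of the double branched cover shows that the fusion number is $n$.
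\end{example}

The proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:bands} and~\ref{sec:bordism}. Theorems~\ref{thm:optimal} and~\ref{thm:gap} are proved in Sections~\ref{sec:optimal} and~\ref{sec:gap}, using links described in Section~\ref{sec:links}.

\section{A brief review of knot Floer complexes and cobordism maps}\label{sec:review}

Unless stated otherwise, a {\it complex} is a finitely generated free chain complex over $R$ with a bigrading $(\gr_w,\gr_z)$ in which $u$, $v$ and $\partial$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Summands are taken up to grading preserving homotopy equivalence. We have $C(U)=R$, $C(K\cs J)\simeq C(K)\otimes C(J)$, and $C(-K)\simeq C(K)^\vee$, the dual complex~\cite{OSknots}.

Every complex is homotopy equivalent to one whose differential vanishes modulo $\m$, and a homotopy equivalence between two such complexes is an isomorphism. The grading preserving endomorphisms of a complex form a finite dimensional algebra. The Krull-Schmidt theorem therefore gives the unique splitting into indecomposables used above.

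A link with alternating basepoints of types $w$ and $z$ also has a complex over $R$, in which a disk $\phi$ has weight $u^{n_{\mathbf w}(\phi)}v^{n_{\mathbf z}(\phi)}$. Zemke~\cite{Zlink} assigns a chain map to each link cobordism decorated with a dividing set. We use the following properties.

\begin{itemize}
\item Up to homotopy, the maps respect composition and are unchanged by isotopy of the dividing set.
\item The birth of a doubly based split unknot induces $\mathbf x\mapsto\mathbf x\times\theta^+$, where $\theta^+$ is the upper of the two intersection points of the new pair of curves.
\item An oriented band has two standard decorations. Their maps count triangles in a triple subordinate to the band, with one input the generator of top $\gr_w$--grading or of top $\gr_z$--grading, respectively.
\item If $\widetilde C(K)$ is the complex of $K$ with extra basepoints, there are decorations of $K\times[0,1]$ inducing maps $s\co C(K)\to\widetilde C(K)$ and $d\co\widetilde C(K)\to C(K)$ with $ds\simeq\id$.
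\end{itemize}

The next statement is the case of~\cite[Proposition 7.2]{JMZ} in which there are no local maxima. For $g=0$ it is due to Zemke~\cite{Zribbon}.

\begin{proposition}\label{prop:JMZ}
Let $S$ be a connected genus $g$ cobordism from $K$ to $J$ with no local maxima. If $a+b=2g$, then $u^av^b\cdot\id_{C(K)}$ factors up to homotopy through $C(J)$. If $g=0$ and $S$ is decorated with two parallel arcs, then the induced map $C(K)\to C(J)$ is the inclusion of a summand.
\end{proposition}

Finally, $\Ord_v(K)$ is the least power of $v$ that annihilates the torsion in $H(C(K)/u)$. The invariant $\Ord^{\rm Chain}_{u,v}(K)$ is the least $N$ such that for each monomial of degree $N$ there are chain maps $C(K)\to R$ and $R\to C(K)$ whose two compositions are homotopic to that monomial.

\section{The level of a complex}\label{sec:level}

The complex $\St_M$ has generators $e_0,\dots,e_M$ and $r_1,\dots,r_M$, with
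\[
\partial r_i=ue_{i-1}+ve_i,\qquad \mu_M(e_i)=u^iv^{M-i},\qquad\mu_M(r_i)=0 .
\]
It is graded so that $\mu_M$ preserves gradings. The complex $\Cone(\mu_M)$ is the minimal free resolution of $R/\m^M$.

\begin{definition}
The {\it level} $\lev(X)$ is the least $M\ge0$ for which $\mu_M\otimes\id_X\simeq0$. It is infinite if there is no such $M$.
\end{definition}

Since $\mu_{M+1}$ factors through $\mu_M$, we have $\mu_M\otimes\id_X\simeq0$ for all $M\ge\lev(X)$. The name comes from the level with respect to the residue field, studied in commutative algebra by Avramov-Buchweitz-Iyengar-Miller~\cite{ABIM}. We need only the following elementary properties.

\begin{lemma}\label{lem:level}
Let $X$ and $Y$ be complexes.
\begin{enumerate}
\item $\lev(X\oplus Y)=\max\{\lev(X),\lev(Y)\}$ and $\lev(X\otimes Y)\le\lev(X)$.
\item If $\lev(X)\le M$, then each monomial of degree $M$ is null-homotopic on $X$.
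\item If $\lev(X)\le M$, then $X$ is a summand of $\Cone(\mu_M)\otimes X$, and each chain map $R\to X$ extends to $\Cone(\mu_M)$.
\item If $u^k$ and $v^k$ are null-homotopic on $X$, where $k\ge1$, then $\lev(X)\le2k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate, and (2) follows by restricting to $e_i\otimes X$. For (3), the cone of a null-homotopic map splits, and for $b\co R\to X$ we have $b\mu_M=(\mu_M\otimes\id)(\id\otimes b)\simeq0$. For (4), let $Z=\Cone(u^k)\otimes\Cone(v^k)$, the resolution of $R/(u^k,v^k)$. The inclusion $X\to Z\otimes X$ has a left homotopy inverse. The composition $\St_{2k-1}\to R\to Z$ is null-homotopic because $\m^{2k-1}\subset(u^k,v^k)$. Tensoring it with $X$ gives the result.
\end{proof}

\noindent{\bf Comments.} If $K$ is slice, the maps induced by a concordance to $U$ and by its reverse give $C(K)\simeq R\oplus X$, and $\lev(K,U)=\lev(X)$. By (2), $\Ord^{\rm Chain}_{u,v}(K)\le\lev(K,U)$. Part (4) limits how far the level can exceed the degree at which all monomials become null-homotopic. The knots of Theorem~\ref{thm:gap} attain this limit.

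\section{Band maps with twisted coefficients}\label{sec:bands}

Let $U_M$ be the $M$--component unlink. Suppose that a knot $K$ is obtained from the split union $L=J\sqcup U_M$ by $M\ge1$ oriented band moves. This gives a concordance from $J$ to $K$ with no local maxima. Decorate it with two parallel arcs and let $F\co C(J)\to C(K)$ be the induced map. This section is devoted to the following result.

\begin{proposition}\label{prop:key}
If $\pi\co C(K)\to X$ is a chain map with $\pi F\simeq0$, then $\pi\circ(\mu_M\otimes\id_{C(K)})\simeq0$.
\end{proposition}

We will factor $\mu_M\otimes\id$ through a complex built from $L$ with twisted coefficients. The twisting produces the differential of the staircase.

\subsection{The diagram}
After band slides, we may assume that the $i$th band joins $J$ to the $i$th component of $U_M$. Enclose this band in a ball with boundary sphere $S_i$. The sphere meets $K$ and $L$ in the same four points, which we take as basepoints. On $S_i$ there is a circle $\beta_i$ bounding a disk that separates the two arcs of $K$ in the ball, and a circle $\gamma_i$ that does the same for $L$. These circles meet twice. The four bigons they bound contain the basepoints $w,z,w',z'$ in cyclic order, with $w$ and $z$ on the same side of $\beta_i$.

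Attach $1$--handles to the balls, away from $K$ and from these circles, to form one side of a Heegaard splitting of $S^3$ whose other side meets $K$ in trivial arcs. Let $\Sigma$ be the Heegaard surface and let $\ba$ be attaching curves for the other side. Let $\bb$ consist of the $\beta_i$ and the belt circles of the $1$--handles. Let $\bg$ consist of the $\gamma_i$ and small translates of the belt circles, and let $\bb'$ be a small translate of $\bb$. We wind $\ba$ to achieve admissibility. Then $(\ba,\bg)$ represents $L$, while $(\ba,\bb)$ and $(\ba,\bb')$ represent $K$, each with $4M$ basepoints.

Place points $p_i$ and $q_i$ immediately on the two sides of $\gamma_i$, in the bigons containing $w$ and $z$, so that no other curve passes between them. Put
\[
G=R[t_1^{\pm1},\dots,t_M^{\pm1}],\qquad \overline G=G/(t_1^2-1,\dots,t_M^2-1).
\]
We count each holomorphic polygon $\phi$ with the weight
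\[
u^{n_{\mathbf w}(\phi)}v^{n_{\mathbf z}(\phi)}\prod_i t_i^{\,n_{p_i}(\phi)-n_{q_i}(\phi)} .
\]
This defines free $G$--modules $\CF(\cdot,\cdot)$ with endomorphisms $\partial$, and triangle products $\star$ satisfying the Leibniz rule. Polygons with no side on $\bg$ do not involve the $t_i$. Thus $\CF(\ba,\bb')=\widetilde C(K)\otimes_RG$, and similarly for $(\ba,\bb)$.

The count of boundary degenerations shows that $\partial^2$ is multiplication by the sum, over both sets of curves, of the weights of their complementary regions in $\Sigma$; see~\cite[Lemma 2.1]{Zquasi}. Each of $\ba$, $\bb$ and $\bb'$ contributes $2Muv=0$, and $\bg$ contributes $\sum_iuv(t_i+t_i^{-1})$. Hence $\partial^2=0$ over $\overline G$. Over $G$ we still have $\partial^2=0$ on $\CF(\ba,\bg)\otimes_G\CF(\bg,\bb')$, where the contribution of $\bg$ appears twice.

\subsection{The local calculation}
The triple $(\bb,\bg,\bb')$ is obtained from the disjoint union of the triples $(S_i,\beta_i,\gamma_i,\beta_i')$ by attaching $1$--handles. For suitably stretched almost complex structures, the map that adjoins the upper intersection point in each handle commutes with $\partial$ and with $\star$, by~\cite[Proposition 8.5 and Theorem 8.8]{Zgraph}. These results match the curve counts for each choice of multiplicities away from the handles, so they hold with our weights; compare~\cite[Section 5]{Zlink}. We obtain $\partial$--invariant submodules
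\[
V=\bigotimes_i\CF(\beta_i,\gamma_i)\subset\CF(\bb,\bg),\qquad V'=\bigotimes_i\CF(\gamma_i,\beta_i')\subset\CF(\bg,\bb'),
\]
on which $\star$ can be computed one sphere at a time. Let $\Theta\in\CF(\bb,\bb')$ be the top generator.

\begin{lemma}\label{lem:local}
There are an $R$--linear chain map $\nu\co\St_M\to V\otimes_GV'\otimes_G\overline G$ and an $R$--linear map $\lambda\co\overline G\to R$ such that $\lambda\circ\star\circ\nu=\mu_M\cdot\Theta$.
\end{lemma}

\begin{proof}
First let $M=1$. Name the points of $\beta_1\cap\gamma_1$ so that the bigons containing $w$ and $w'$ go from $x$ to $y$. Name the points $x',y'$ of $\gamma_1\cap\beta_1'$ by the same rule. Then
\begin{equation}\label{eq:sphere}
\partial x=(1+t)uy,\quad\partial y=(1+t^{-1})vx,\quad\partial x'=(1+t)uy',\quad\partial y'=(1+t^{-1})vx'.
\end{equation}
Let $\theta^\pm$ be the points of $\beta_1\cap\beta_1'$. If we forget $z$ and $z'$, the three circles become isotopic, and $y$, $y'$, $\theta^+$ are the top generators. If we forget $w$ and $w'$, the same holds for $x$, $x'$, $\theta^+$. So $\star$ preserves the bigrading in which $x,x'$ have degree $(-1,0)$, the points $y,y'$ have degree $(0,-1)$, and $\theta^+,\theta^-$ have degrees $(0,0),(-1,-1)$. It follows that
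\[
y\star y'=g_0\,v\theta^+,\qquad x\star x'=g_1\,u\theta^+,\qquad x\star y'=g\,\theta^-
\]
for some $g_0,g_1,g\in\F[t^{\pm1}]$. For isotopic circles and untwisted coefficients, the top generator is a unit for the product. Setting $t=v=1$ or $t=u=1$ therefore shows that $g_0$, $g_1$ and $g$ all take the value $1$ at $t=1$.

Now pass to $\overline G=R[\epsilon]/(\epsilon^2)$, where $\epsilon=1+t$. There $g$ is invertible and $\epsilon g_0=\epsilon g_1=\epsilon g^{-1}=\epsilon$. Define
\[
\nu(e_0)=\epsilon\,y\otimes y',\qquad\nu(e_1)=\epsilon\,x\otimes x',\qquad\nu(r_1)=g^{-1}x\otimes y'.
\]
This is a chain map by~\eqref{eq:sphere}. The three products are $\epsilon v\theta^+$, $\epsilon u\theta^+$ and $\theta^-$. We can take $\lambda(\epsilon)=1$ and $\lambda(1)=0$.

For general $M$, take the tensor products of these maps over the $M$ spheres, and precompose with the chain map $\St_M\to\St_1^{\otimes M}$ given by
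\[
e_i\mapsto e_1^{\otimes i}\otimes e_0^{\otimes(M-i)},\qquad r_i\mapsto e_1^{\otimes(i-1)}\otimes r_1\otimes e_0^{\otimes(M-i)}.
\]
Its composition with $\mu_1^{\otimes M}$ is $\mu_M$.
\end{proof}

\subsection{A vanishing result}
The next lemma uses the fact that $L$ is split. Its proof requires the Laurent polynomial ring $G$ rather than $\overline G$.

\begin{lemma}\label{lem:vanish}
If $\pi F\simeq0$, then the chain map
\[
\psi\co\CF(\ba,\bg)\otimes_GV'\to X\otimes_RG,\qquad\psi(a\otimes b)=\pi d(a\star b),
\]
has a $G$--linear null-homotopy.
\end{lemma}

\begin{proof}
A subscript $1$ will indicate that every $t_i$ has been set to $1$. Let $\widetilde C(J)$ be the complex of $J$ with its $2M$ basepoints, and let $\iota\co\widetilde C(J)\to\CF(\ba,\bg)_1$ be the map for the births of $U_M$. By~\eqref{eq:sphere}, $V'_1$ has zero differential. It has a basis of $2^M$ elements $\Theta_e$, obtained by choosing $x'$ or $y'$ on each sphere.

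\smallskip
{\it Step 1: $\psi_1\circ(\iota\otimes\id)\simeq0$.} Change the $\gamma_i$ to the $\beta'_i$ one at a time. Each change gives a triple subordinate to one band. Its two distinguished generators have $x'$ or $y'$ on the $i$th sphere and upper intersection points elsewhere. The product of $M$ such generators, computed one sphere at a time, is $\Theta_e$. By associativity, $a\mapsto a\star\Theta_e$ is homotopic to a composition of $M$ band maps. Thus $a\mapsto d(\iota(a)\star\Theta_e)$ is the map induced by our concordance from $J$ to $K$ with some dividing set.

This dividing set has only two endpoints on $K$. By stretching a collar of $K$ in the annulus, we can isotope it to agree with the two arcs defining $F$ outside a collar of $J$. The map therefore factors through $F$, and its composition with $\pi$ is null-homotopic.

\smallskip
{\it Step 2: restriction is a homotopy equivalence.} Setting $t_i=1$ and precomposing with $\iota\otimes\id$ defines an $R$--linear chain map
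\[
\rho\co\Hom_G\big(\CF(\ba,\bg)\otimes_GV',\,G\big)\to\Hom_R\big(\widetilde C(J)\otimes V_1',\,R\big).
\]
Both sides are free over $R$ with generators in finitely many bigradings. To show that $\rho$ is a homotopy equivalence, it is thus enough to show that it is a quasi-isomorphism modulo $\m$. The differential of $V'$ vanishes modulo $\m$, so that factor can be ignored.

Modulo $\m$, the complex $\CF(\ba,\bg)$ counts disks that miss all basepoints. The periodic domains missing the basepoints form the group $H_2(S^3\setminus L)\cong\Z^M$. Its $i$th basis element is the difference of the component of $\Sigma\setminus\bg$ and the component of $\Sigma\setminus\ba$ that contain the basepoints of the $i$th unknot. The weight of this domain is $t_i^{\pm1}$. So $\CF(\ba,\bg)/\m$ is the hat complex of $L$ with totally twisted coefficients. Heegaard moves induce homotopy equivalences of such complexes that reduce to the usual ones at $t_i=1$, as in~\cite[Section 8]{OSprops}.

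We may therefore compute in a diagram for $J$ with $M$ pairs of small circles added next to a basepoint. The two thin bigons of the $i$th pair differ by the $i$th periodic domain. The twisted complex is thus the tensor product of $\widetilde C(J)/\m$ with the $M$ complexes
\[
\F[t_i^{\pm1}]\,\theta_i^+\xrightarrow{\ 1+t_i\ }\F[t_i^{\pm1}]\,\theta_i^-,
\]
and $\iota$ adjoins the $\theta_i^+$. The dual of the displayed complex has homology $\F$, generated by the dual of $\theta_i^+$. Evaluating on $\theta_i^+$ and setting $t_i=1$ is a quasi-isomorphism, as required.

\smallskip
The map $\psi$ is a cycle in the source of $\rho\otimes\id_X$. Its image is a boundary by Step 1, so $\psi$ is a boundary by Step 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Reduce to $\overline G$. Counting rectangles shows that the two maps
\[
a\otimes b\otimes b'\mapsto\pi d\big(a\star(b\star b')\big)\qquad\text{and}\qquad a\otimes b\otimes b'\mapsto\psi\big((a\star b)\otimes b'\big)
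\]
on $\CF(\ba,\bb)\otimes V\otimes V'$ are homotopic. The second is null-homotopic by Lemma~\ref{lem:vanish}. Restrict the first to $a$ in the untwisted complex, precompose with $\id\otimes\nu$, and apply $\lambda$. By Lemma~\ref{lem:local}, the map
\[
a\otimes e\mapsto\mu_M(e)\,\pi d(a\star\Theta),\qquad e\in\St_M,
\]
is null-homotopic. Since $a\mapsto a\star\Theta$ is a homotopy equivalence and $ds\simeq\id$, the proposition follows.
\end{proof}

\section{Cobordisms and Upsilon torsion}\label{sec:bordism}

Theorem~\ref{thm:main} is the genus zero case of the following result.

\begin{theorem}\label{thm:genus}
Let $S$ be a connected genus $g$ cobordism from $K$ to $J$ with $M$ local maxima. There is a complex $X$ of level at most $M$ such that $u^av^b\cdot\id_{C(K)}$ factors up to homotopy through $C(J)\oplus X$ whenever $a+b=2g$. If $g=0$, then $C(K)$ is a summand of $C(J)\oplus X$.
\end{theorem}

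\begin{proof}
For $M=0$ this is Proposition~\ref{prop:JMZ}, so assume $M\ge1$. Arrange that the saddles of $S$ lie at one height, above the minima and below the maxima. Just above the saddles the cross section is $J\sqcup U_M$. Since $S$ is connected, some $M$ of the saddles, read downward, join the components of this link into a knot $J'$. Raise them above the others. This splits $S$ into a cobordism from $K$ to $J'$ with no local maxima, followed by the reverse of a concordance from $J$ to $J'$ of the kind considered in Section~\ref{sec:bands}.

By Proposition~\ref{prop:JMZ}, the map $F$ of that concordance gives a splitting $C(J')\simeq C(J)\oplus X$. Apply Proposition~\ref{prop:key} to the projection onto $X$ and restrict to $\St_M\otimes X$. This shows that $\lev(X)\le M$. Now apply Proposition~\ref{prop:JMZ} to the cobordism from $K$ to $J'$.
\end{proof}

For $t=p/q\in(0,2]$, make $\F[x]$ an $R$--algebra by $u\mapsto x^{2q-p}$ and $v\mapsto x^p$. The torsion submodule of $H(C(K)\otimes_R\F[x])$ is a sum of cyclic modules $\F[x]/(x^{n_i})$. Let $\mathcal B_t(K)$ be the multiset of the numbers $n_i/q$. An arrow with coefficient $u^av^b$ lowers the filtration of~\cite{AL} by $((2-t)a+tb)/2$. So these numbers are twice the orders of the two-generator summands in~\cite[Lemma 10]{AL}, and the largest is $\Ut{K}(t)$.

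\begin{proof}[Proof of Corollary~\ref{cor:bars}]
We may assume that $N=\lev(K,J)$ is finite. Then $C(K)$ is a summand of $C(J)\oplus X$ with $\lev(X)\le N$. By Lemma~\ref{lem:level}(2), $x^{pN}$ annihilates $H(X\otimes\F[x])$. Thus $X$ contributes only numbers that are at most $tN$.
\end{proof}

For irrational $t$, inequality~\eqref{eq:AL} follows by continuity. Notice that this argument uses only the monomial $v^N$.

\section{A family of two-bridge links}\label{sec:links}

Fix $m\ge n\ge1$ with $\ell=m-n$ even. In the plane, draw an arc of strictly decreasing radius that starts on the positive $y$--axis, makes slightly more than $m$ counterclockwise turns about the origin, then makes slightly more than $n$ clockwise turns, and ends on the positive $y$--axis. Close it with a segment of that axis passing over the $n$ inner strands and under the $m$ outer strands. The result is an unknot $P$. Let $c$ be the $z$--axis together with the point at infinity, and let $L_{m,n}=P\cup c$.

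The knot $P$ in the complement of $c$ is the generalized Mazur pattern of Patwardhan-Xiao~\cite{PX}. The link $L_{m,n}$ is the two-bridge link with Conway form $(2m,1,2n)$ and Schubert form $b((2m+1)(2n+1)-1,2m+1)$; see~\cite[Section 4]{PX}. The two spirals become the two twist regions. By a theorem of Liu~\cite[Theorem 3.8]{Liu}, this link or its mirror image is an L--space link. We let $L_{m,n}$ denote the L--space link. The following lemma is unaffected by that choice.

\begin{lemma}\label{lem:geometry}\
\begin{enumerate}
\item Any knot obtained from $P$ by twisting along $c$ has bridge index at most $m+n$.
\item The link $L_{M,M}$ is the closure of a product $T\delta$, where $\delta$ is a braid on $M+1$ strands with unknotted closure and $T\subset D^2\times[0,1]$ consists of $M+1$ strands and the circle $c$. The strands of $T$ have $M$ local maxima in all, and $c$ bounds a horizontal disk transverse to them. If $c$ is deleted, $T$ becomes the trivial braid. The closure of $T\delta^{-1}$ is an unlink.
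\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $y$ has a local maximum at the top of the closing segment and at each of the $m+n$ points where the arc crosses that segment. The arc can be made to descend through the place where it reverses direction, which removes one maximum. The twists can be inserted where the strands cross the positive $x$--axis, and there they add no critical points.

(2) Regard the diagram as lying on $S^2$, which $c$ meets at $0$ and $\infty$. A disk around the $M$ outer crossings contains a braid $\delta$ in which one strand passes under $M$ others. Let $T$ be the tangle over the complementary disk. Its first $M$ strands are the parallel outer turns, which we draw vertically. The last strand runs beside them, except that it makes $M$ concentric curls around $0$ on the side facing them. Each curl has one maximum. The negative $y$--axis becomes a horizontal arc crossing the vertical strands and the curls, and $c$ bounds a disk lying over this arc. The last strand crosses only itself, always passing over its earlier part, so it can be straightened once $c$ is deleted.

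Suppose that all crossings of $\delta$ are changed. The closing segment then lies above the whole arc. Since the net rotation of the arc is zero, it can be isotoped in the punctured plane to a radial arc, and we obtain an unlink. The changed braid and $\delta^{-1}$ are products of the same $M$ letters $\sigma_1^{\pm1},\dots,\sigma_M^{\pm1}$ in opposite orders. In any such product, conjugating by the subword on the first $i$ letters reverses the relative order of the $i$th and $(i+1)$st letters. So the two braids are conjugate by a braid on the first $M$ strands. That braid commutes with $T$, and hence the closure of $T\delta^{-1}$ is the same unlink.
\end{proof}

\subsection{The surgery formula}
Let $P\cup c$ be any link with unknotted components and even linking number. Its link Floer complex is defined over $R[u',v']$, where $u',v'$ are the variables of $c$. Let $A_s$ be the part on which the Alexander grading of $c$ equals $s$, viewed as a free complex over $R$ of infinite rank. After $v'$ is inverted, the corresponding part is homotopy equivalent to $C(P)=R$, and localization gives a map $\sigma_s\co A_s\to R$. Inverting $u'$ instead gives $\tau_s\co A_s\to R$.

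Let $K$ be the image of $P$ after $-1$ surgery on $c$. The link surgery formula of Manolescu-Ozsv\'ath~\cite{MO}, in the form for sublinks proved by Zemke~\cite[Section 1.4]{Zsurgery}, states that
\begin{equation}\label{eq:cone}
C(K)\simeq\Cone\Big(\bigoplus_{-N\le s\le N}A_s\longrightarrow\bigoplus_{-N-1\le s\le N}R\,b_s\Big)
\end{equation}
for large $N$, where $a\in A_s$ maps to $\sigma_s(a)b_s+\tau_s(a)b_{s-1}$. We have made the usual truncation, and the gradings allow us to use polynomials in place of power series.

\begin{lemma}\label{lem:ideals}
For a suitable orientation of $L_{m,n}$, the map $\sigma_s$ identifies $H(A_s)$ with the ideal $I_s\subset R$ spanned by the monomials $u^av^b$ with
\[
a\ge\tfrac\ell2-s,\qquad b\ge-\tfrac\ell2-s,\qquad a+b\ge m-\tfrac\ell2-s .
\]
The complex $A_s$ is homotopy equivalent to the minimal free resolution of $I_s$. Under this equivalence, $\sigma_s$ is induced by the inclusion and $\tau_s$ by multiplication by $u^{s-\ell/2}v^{s+\ell/2}$.
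\end{lemma}

This is a calculation with the $H$--function, of the kind carried out by Chen-Zemke-Zhou~\cite{CZZ,CZZ2}. The proof is in the appendix.

\section{Realizing every level}\label{sec:optimal}

This section gives the proof of Theorem~\ref{thm:optimal}.

\subsection{The knot $E_M$}
Let $T$ and $\delta$ be as in Lemma~\ref{lem:geometry}. Let $\overline T$ be the reflection of $T$ in a horizontal plane, with closed component $\bar c$. The closure of $T\,\overline T\delta$ is a link $P\cup c\cup\bar c$ with all linking numbers zero. By the lemma, $P\cup c=L_{M,M}$. The link $P\cup\bar c$ is the mirror image of the closure of $T\delta^{-1}$, so it is an unlink. The link $c\cup\bar c$ is also an unlink. Define $E_M$ to be the image of $P$ after $-1$ surgery on $c$ and $+1$ surgery on $\bar c$.

The first surgery inserts a full twist along a horizontal disk, so it turns $T$ into a string link $T'$ with $M$ local maxima. The second turns $\overline T$ into the reflection $\overline{T'}$. Raise the maxima of $T'$ toward the plane of reflection and join each to its mirror image by a band. The braided parts of $T'$ and $\overline{T'}$ now cancel, leaving the trivial braid and a split copy of $U_M$. Since $\delta$ has unknotted closure, $E_M$ is a ribbon knot with $M$ bands. By Proposition~\ref{prop:key},
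\begin{equation}\label{eq:split}
C(E_M)\simeq R\oplus X,\qquad\lev(X)\le M.
\end{equation}

\subsection{The summand $R/\m^M$}
Let $P'\cup c$ be the link obtained by performing only the surgery on $\bar c$. Its components are unknotted, and $-1$ surgery on $c$ turns $P'$ into $E_M$. Write $A_s'$, $\sigma_s'$ and $\tau_s'$ for its surgery data, and identify $C(E_M)$ with the cone~\eqref{eq:cone}.

\begin{lemma}\label{lem:factor}
The map $\sigma_0'\co A_0'\to R$ factors up to homotopy through $\mu_M$.
\end{lemma}

\begin{proof}
Undoing the $+1$ surgery gives a negative definite $2$--handle cobordism from $(S^3,P'\cup c)$ to $(S^3,L_{M,M})$. The underlying $4$--manifold is a blow-up of $S^3\times[0,1]$. Choose a Spin$^c$ structure whose first Chern class is a generator. The induced map of link Floer complexes is $R[u',v']$--linear. It preserves the Maslov and Alexander gradings because $\bar c$ has linking number zero with $P$ and with $c$; see~\cite{Zgrading}. On setting $v=v'=1$ it becomes the Heegaard Floer map of the blow-up, a homotopy equivalence.

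After $v'$ is inverted, we thus get a nonzero grading preserving map $R\to R$, which must be the identity. Hence $\sigma_0'$ factors through $\sigma_0\co A_0\to R$. By Lemma~\ref{lem:ideals} with $\ell=0$ and $m=M$, we have $I_0=\m^M$ and $\sigma_0\simeq\mu_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
(1) Let $g\co C(E_M)\to R$ be the projection in~\eqref{eq:split}. By Lemma~\ref{lem:level}(2), it becomes a homotopy equivalence when $u$ or $v$ is inverted. Either localization forgets $P'$ and turns~\eqref{eq:cone} into the mapping cone for $-1$ surgery on the unknot $c$. There $\sigma_s'$ is an equivalence for $s\ge0$ and $\tau_s'$ is an equivalence for $s\le0$, so each of $b_0$ and $b_{-1}$ generates the homology. Thus $g(b_0)$ and $g(b_{-1})$ are units in both $R[u^{-1}]$ and $R[v^{-1}]$, and so
\[
g(b_0)=g(b_{-1})=1 .
\]
The class of $b=b_0+b_{-1}$ therefore lies in $H(X)$, in bigrading $(0,0)$. By Lemma~\ref{lem:level}(3), there is a chain map $f\co\Cone(\mu_M)\to X$ taking the class of $1$ to that of $b$.

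Define $h\co C(E_M)\to\Cone(\sigma_0')=A_0'\oplus R$ as follows. It is the identity on $A_0'$. It agrees with $g$ on $A_s'$ for $s>0$ and on $b_s$ for $s\ge0$. It is zero on $A_s'$ and $b_s$ for $s<0$. This is a chain map because $g$ is one and $g(b_0)=1$. It takes $b$ to $1$. By Lemma~\ref{lem:factor}, there is a chain map $\Cone(\sigma_0')\to\Cone(\mu_M)$ that is the identity on $R$. The composition
\[
\Cone(\mu_M)\xrightarrow{\ f\ }X\xrightarrow{\ h\ }\Cone(\sigma_0')\longrightarrow\Cone(\mu_M)
\]
induces the identity on the homology $R/\m^M$, so it is a homotopy equivalence. Hence $\Cone(\mu_M)$ is a summand of $X$. Its level is at least $M$ by Lemma~\ref{lem:level}(2), so the fusion number of $E_M$ is exactly $M$.

(2) The condition is necessary by Theorem~\ref{thm:main}. Conversely, let $Y$ be an indecomposable summand of $C(J)$ with $\lev(Y)\le M$. There is a concordance from $E_M\cs J$ to $J$ with $M$ local maxima, and
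\[
C(E_M\cs J)\simeq C(J)\oplus\big(X\otimes C(J)\big).
\]
The last term has $\Cone(\mu_M)\otimes Y$ as a summand, and this has $Y$ as a summand by Lemma~\ref{lem:level}(3). So $Y$ is lost.
\end{proof}

\noindent{\bf Comments.} The summand $R/\m^M$ contributes $tM$ to $\mathcal B_t(E_M)$ for $t\le1$. Hence $\Ut{E_M}(t)=tM$ on $[0,1]$, and~\eqref{eq:AL} is an equality on all of $(0,1]$ for the concordance from $E_M$ to $U$.

\section{Slice disks}\label{sec:gap}

We now prove Theorem~\ref{thm:gap}. For $k\ge2$, let $K_k$ be the knot obtained from $L_{k+1,k-1}$ by $-1$ surgery on $c$. Here $\ell=2$, and Lemma~\ref{lem:ideals} gives
\[
I_s=\m^{k-s}\ \ (s>0),\qquad I_0=u\,\m^{k-1},\qquad I_s=u^{1-s}v^{-1-s}\m^{k+s}\ \ (s<0),
\]
where $\m^j=R$ for $j\le0$. The map in~\eqref{eq:cone} is injective on homology. So $C(K_k)$ is a free resolution of the module $\mathcal N$ with generators $b_s$ and relations
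\[
\m^{k-s}(b_s+u^{s-1}v^{s+1}b_{s-1})\ \ (s>0),\qquad\m^{k-1}(ub_0+vb_{-1}),\qquad\m^{k+s}(b_{s-1}+u^{1-s}v^{-1-s}b_s)\ \ (s<0).
\]
Put $I=\m^{k-1}$ and $\omega=ub_0+vb_{-1}$. A triangular change of basis gives
\[
\mathcal N\cong Q\oplus\bigoplus_{j=1}^{k-1}(R/\m^j)^2,\qquad Q=(Rb_0\oplus Rb_{-1})/I\omega .
\]

In the rest of this section we identify modules with their free resolutions, so tensor products and duals are derived. These complexes carry a homological degree. A null-homotopy of a map preserving that degree can be replaced by its component of degree one, so we may work in the derived category of $R$--modules. The module $\mathcal N$ has rank one, so the trace of its identity is $1$. This gives
\[
C(D_k)\simeq\mathcal N\otimes\mathcal N^\vee=R\oplus X,\qquad X=\ker(\tr).
\]

\begin{lemma}\label{lem:upper}
Every monomial of degree $k$ is null-homotopic on $X$.
\end{lemma}

\begin{proof}
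Define $\pi\co\mathcal N\to R$ by $b_0\mapsto v$ and $b_{-1}\mapsto u$ on $Q$, and by zero on the other summands. Its image is $\m$, and its kernel is annihilated by $I$. Since $\pi(a)b-\pi(b)a$ lies in the kernel,
\begin{equation}\label{eq:swap}
f\pi(a)\,b=f\pi(b)\,a\qquad\text{for all }f\in I\text{ and }a,b\in\mathcal N .
\end{equation}
Write the monomial as $f\pi(e)$, with $f\in I$ and $e\in\mathcal N$. By~\eqref{eq:swap}, its action on $\mathcal N$ is the composition of $f\pi\co\mathcal N\to R$ with $e\co R\to\mathcal N$. Its action on $\mathcal N\otimes\mathcal N^\vee$ therefore factors through $f\pi\otimes\id\co\mathcal N\otimes\mathcal N^\vee\to\mathcal N^\vee$.

Compare this map with $\phi\mapsto\tr(\phi)f\pi$. Their adjoints $\mathcal N\otimes\mathcal N\to\mathcal N$ are the two sides of~\eqref{eq:swap}. A map from a derived tensor product of modules to a module is determined by its effect on the ordinary tensor product. So the two maps are homotopic, and the second vanishes on $X$.
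\end{proof}

\begin{lemma}\label{lem:lower}
The level of $X$ is at least $2k-1$.
\end{lemma}

\begin{proof}
As above, $Q\otimes Q^\vee=R\oplus X_Q$, and $X_Q$ is a summand of $X$. Suppose that $\lev(X_Q)\le2k-2$.

Let $\eta\co Q\to I[1]$ be the connecting map of the exact sequence $0\to I\xrightarrow{\,\omega\,}R^2\to Q\to0$. The map $\eta\otimes b_0\co Q\to I\otimes Q[1]$ defines a class $\xi\in H(I\otimes Q\otimes Q^\vee)$ of homological degree $-1$. The summand $I\otimes R$ has no homology in that degree, so $\xi\in H(I\otimes X_Q)$.

The multiplication map $I\otimes I\to R$ factors through $\m^{2k-2}$, so $I\otimes I\otimes X_Q\to X_Q$ is zero. Insert $\xi$ in the last two factors and take the adjoint. We find that the composition
\[
I\otimes Q\xrightarrow{\ \id\otimes\eta\ }I\otimes I[1]\xrightarrow{\ \kappa[1]\ }Q[1],\qquad\kappa(f\otimes g)=fg\,b_0,
\]
is zero. Hence $\kappa$ factors through $\id\otimes\,\omega\co I\otimes I\to I\otimes R^2$. That is, there are module homomorphisms $\varphi,\varphi'\co I\to Q$ with
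\[
\varphi(ufg)+\varphi'(vfg)=fg\,b_0\qquad\text{for all }f,g\in I .
\]

Grade by polynomial degree, with $b_0$ and $b_{-1}$ in degree $0$. We may take $\varphi$ and $\varphi'$ homogeneous of degree $-1$. The ideal $I$ has generators in degree $k-1$ and relations in degree $k$, while $Q$ agrees with $R^2$ in degrees less than $k$. So $\varphi$ and $\varphi'$ lift to homomorphisms $I\to R^2$. Every homomorphism $I\to R$ is multiplication by a polynomial and so cannot lower degrees. Thus $\varphi=\varphi'=0$. This is impossible, since $\pi(fg\,b_0)=fgv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:upper}, each of $\Ord_v(D_k)$, $\Ord^{\rm Chain}_{u,v}(D_k)$ and $\Ut{D_k}(t)/t$ is at most $k$. The module $H(C(K_k)/u)$ has $Q/uQ\cong\F[v]\oplus\F[v]/(v^k)$ as a summand, so $\Ord_v(D_k)=\Ord_v(K_k)\ge k$. The chain torsion order is at least $\Ord_v$, and $\Ut{D_k}(t)/t=\Ord_v(D_k)$ for small $t$ by~\cite[Theorem 2]{AL}. So all three invariants equal $k$.

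By Lemma~\ref{lem:geometry}(1), $K_k$ has bridge index at most $2k$, so $D_k$ has a ribbon disk with at most $2k-1$ bands. Lemma~\ref{lem:lower} and Corollary~\ref{cor:disk} show that both bounds are equalities and that $\lev(D_k,U)=2k-1$.

For any $J$, this disk gives a concordance from $D_k\cs J$ to $J$ with $2k-1$ local maxima. We have $\lev(D_k\cs J,J)=\lev(X\otimes C(J))$. Since $R$ is a summand of $C(J)\otimes C(-J)$, Lemma~\ref{lem:level}(1) shows that this equals $\lev(X)=2k-1$. By Theorem~\ref{thm:main}, no concordance has fewer local maxima.
\end{proof}

\appendix

\section{The $H$--function of $L_{m,n}$}

We prove Lemma~\ref{lem:ideals}. Write $[j]_x=(x^{j/2}-x^{-j/2})/(x^{1/2}-x^{-1/2})$. Orient $L_{m,n}$ so that the strands are parallel in the twist region with $2m$ crossings. They are then antiparallel in the other region, and the linking number is $l=\pm\ell$. Up to sign, the symmetrized Alexander polynomial is
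\[
\Delta=[m]_{xy}\,[n+1]_{x/y}-[m+1]_{xy}\,[n]_{x/y}.
\]
Indeed, Conway's identities for full twists between two components~\cite{Hartley} show that the Conway-normalized polynomial satisfies the recursion of $[m]_{xy}$ in $m$ and the recursion of $[n]_{x/y}$ in $n$. So it suffices to check $m,n\in\{0,-1\}$. There the Conway form $(2m,1,2n)$ gives two unlinks and two Hopf links of opposite signs, in agreement with the formula.

Let $c_{r,s}$ be the coefficient of $x^ry^s$ in $(xy)^{1/2}\Delta$. Put $i=|r+s-1|$ and $j=\ell+|r-s|$, which have opposite parity. Then
\begin{equation}\label{eq:coeff}
c_{r,s}=(-1)^{m-j}\ \text{ if }\max\{i,j\}\le m,\qquad c_{r,s}=0\ \text{ otherwise.}
\end{equation}

For an L--space link, the homology in Alexander bigrading $(r,s)$ is a copy of $\F[uv]$, on which $u'v'$ acts as $uv$. Its generator has $\gr_w=-2H(r,s)$, where $H\ge0$ and $H(-r,-s)=H(r,s)+r+s$. For unknotted components, the formula of Gorsky-N\'emethi~\cite{GN} reads
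\[
H(r,s)=\max\{0,\tfrac l2-r\}+\max\{0,\tfrac l2-s\}-\varepsilon\sum_{r'>r,\ s'>s}c_{r',s'}
\]
for some sign $\varepsilon$. Take $r+s=m+1$ and $|r-s|\le1$. Then $H(r-1,s-1)=\varepsilon$, so $\varepsilon=1$. For $r,s\ll0$ we have $H(r,s)=-r-s$, which gives $l=\sum c_{r,s}=\ell$.

Let $\langle x\rangle$ be the least integer that is at least $\max\{x,m\}$ and congruent to $x$ modulo $2$. We claim that
\begin{equation}\label{eq:H}
2H(r,s)+r+s=\big\langle\max\{|r+s|,\ \ell+|r-s|\}\big\rangle .
\end{equation}
This holds when $r$ or $s$ is large. So it suffices to check that the function $H$ defined by~\eqref{eq:H} satisfies
\[
H(r-1,s)+H(r,s-1)-H(r,s)-H(r-1,s-1)=c_{r,s}.
\]
Put $D(x)=\tfrac12\big(\langle x-1\rangle+\langle x+1\rangle\big)-\langle x\rangle$. The left side equals $-D(i)$ if $i>j$ and $D(j)$ if $i<j$; when $r=s$ this uses $\langle\ell-1\rangle=\langle\ell+1\rangle$. Since $D(x)=(-1)^{m-x}$ for $x\le m$ and $D(x)=0$ for $x>m$, it agrees with~\eqref{eq:coeff}. This proves the claim. Equivalently,
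\[
H(r,s)=\max\big\{0,\ \tfrac\ell2-r,\ \tfrac\ell2-s,\ -r-s,\ \lceil(m-r-s)/2\rceil\big\}.
\]

On homology, $\sigma_s$ is injective and preserves $\gr_w$. The monomial $u^av^b$ in its target has $\gr_w=-2a$ and $r=b-a+\ell/2$. It lies in the image exactly when $a\ge H(b-a+\ell/2,s)$, and this gives the inequalities defining $I_s$.

Under these identifications, $u'$ acts as $uv\co I_s\to I_{s-1}$. After $u'$ is inverted, the homology in grading $s$ is therefore
\[
\bigcup_{N\ge0}(uv)^{-N}I_{s-N}=u^{\ell/2-s}v^{-\ell/2-s}R .
\]
So $\tau_s$ acts on homology as multiplication by $u^{s-\ell/2}v^{s+\ell/2}$.

Finally, $I_s$ has a free resolution $F_1\to F_0$. Choosing cycles for the generators and bounding chains for the relations gives a quasi-isomorphism from this resolution to $A_s$. It is a homotopy equivalence, since both complexes are free with gradings bounded above. A map from the resolution to $R$ of the degree of $\sigma_s$ or $\tau_s$ vanishes on $F_1$ by parity, so it is determined by its effect on homology. This completes the proof. \qed

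\begin{thebibliography}{99}

\bibitem{AE} A.~Alishahi and E.~Eftekhary, {\it Knot Floer homology and the unknotting number}, Geom. Topol. {\bf 24} (2020).

\bibitem{AL} S.~Allen and C.~Livingston, {\it An Upsilon torsion function for knot Floer homology}, arXiv:2208.04768.

\bibitem{ABIM} L.~Avramov, R.-O.~Buchweitz, S.~Iyengar and C.~Miller, {\it Homology of perfect complexes}, Adv. Math. {\bf 223} (2010).

\bibitem{CZZ} D.~Chen, I.~Zemke and H.~Zhou, {\it L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem{CZZ2} D.~Chen, I.~Zemke and H.~Zhou, {\it Applications of the L-space satellite formula}, arXiv:2509.20288.

\bibitem{GM} S.~Gong and M.~Marengon, {\it Nonorientable link cobordisms and torsion order in Floer homologies}, Algebr. Geom. Topol. {\bf 23} (2023).

\bibitem{GN} E.~Gorsky and A.~N\'emethi, {\it Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

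\bibitem{Hartley} R.~Hartley, {\it The Conway potential function for links}, Comment. Math. Helv. {\bf 58} (1983).

\bibitem{HKP} J.~Hom, S.~Kang and J.~Park, {\it Ribbon knots, cabling, and handle decompositions}, arXiv:2003.02832.

\bibitem{HP} J.~Hom and J.~Park, {\it Ribbon concordance and cabling}, arXiv:2608.06625.

\bibitem{JMZ} A.~Juh\'asz, M.~Miller and I.~Zemke, {\it Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. {\bf 13} (2020).

\bibitem{Liu} Y.~Liu, {\it L-space surgeries on links}, Quantum Topol. {\bf 8} (2017).

\bibitem{MO} C.~Manolescu and P.~Ozsv\'ath, {\it Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem{OSknots} P.~Ozsv\'ath and Z.~Szab\'o, {\it Holomorphic disks and knot invariants}, Adv. Math. {\bf 186} (2004).

\bibitem{OSprops} P.~Ozsv\'ath and Z.~Szab\'o, {\it Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. {\bf 159} (2004).

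\bibitem{PX} J.~Patwardhan and Z.~Xiao, {\it Generalized Mazur patterns and immersed Heegaard Floer homology}, arXiv:2404.14578.

\bibitem{Sarkar} S.~Sarkar, {\it Ribbon distance and Khovanov homology}, Algebr. Geom. Topol. {\bf 20} (2020).

\bibitem{Zgraph} I.~Zemke, {\it Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem{Zquasi} I.~Zemke, {\it Quasistabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. {\bf 17} (2017).

\bibitem{Zlink} I.~Zemke, {\it Link cobordisms and functoriality in link Floer homology}, J. Topol. {\bf 12} (2019).

\bibitem{Zgrading} I.~Zemke, {\it Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. {\bf 10} (2019).

\bibitem{Zribbon} I.~Zemke, {\it Knot Floer homology obstructs ribbon concordance}, Ann. of Math. {\bf 190} (2019).

\bibitem{Zsurgery} I.~Zemke, {\it A general Heegaard Floer surgery formula}, arXiv:2308.15658.

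\end{thebibliography}

\end{document}
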